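\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\dH}{d_{\mathbb{H}^2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dep}{depth}

\title{Routing in Strongly Hyperbolic Unit Disk Graphs\\ with One Extra Hop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strongly hyperbolic unit disk graphs model hierarchical networks and include the hyperbolic random graphs. Bl\"asius, Friedrich, Katzmann, and Stephan constructed tree-covers for them whose overlap grows with the product of the diameter and the disk radius. On hyperbolic random graphs this gives greedy routing with multiplicative stretch $3$ and $\Oh(\log^4 n)$ bits per vertex.

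We prove that, in every connected strongly hyperbolic unit disk graph, $2\log_{3/2} n$ trees preserve all distances up to an additive error of $1$. The trees can be found without a geometric representation, and they yield greedy routing with at most one extra hop and $\Oh(\log^2 n)$ bits per vertex. The extra hop is unavoidable, as routing along shortest paths requires $\Omega(n^{1/4})$ bits. Moreover, any constant additive error requires $\Omega(\log n)$ trees and distance labels of $\Omega(\log^2 n)$ bits. Finally, shortest paths can be attained if a vertex may store $\Oh(\log n)$ bits per incident edge.
\end{abstract}

\section{Introduction}

Geometric graph classes help to explain why algorithms perform better on some networks than the worst case suggests. For networks that are organized around a hierarchy of hubs, a suitable geometry is that of the hyperbolic plane $\Hy$. Bl\"asius, Friedrich, Katzmann, and Stephan~\cite{BFKS} call a graph $G=(V,E)$ a \emph{strongly hyperbolic unit disk graph} if, for some $R>0$, its vertices can be mapped into a hyperbolic disk of radius $R$ such that two vertices are adjacent exactly when their hyperbolic distance is at most $R$. Hyperbolic random graphs~\cite{KPKVB}, a common model of the internet, belong to this class.

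The main algorithmic result of~\cite{BFKS} concerns routing and is phrased in terms of trees. Let $d_G$ denote the shortest-path distance in $G$. A \emph{$(c,\ell,k)$-tree-cover} of $G$ is a collection of subtrees of $G$ such that each vertex belongs to at most $k$ of them, and any two vertices $s,t$ belong to a common tree $T$ with
\[
 d_T(s,t)\le\max\{c\cdot d_G(s,t),\ d_G(s,t)+\ell\}.
\]
It is shown in~\cite{BFKS} that, for each fixed $c>1$, a representation of $G$ can be turned into a $(c,2,k)$-tree-cover with $k=\Oh(R\cdot\diam(G)+\log\diam(G)+1)$. This is $\Oh(\log^2 n)$ on hyperbolic random graphs, but the bound is at least linear in $n$ already for paths. We remove the multiplicative error, halve the additive one, and obtain logarithmic overlap for the whole class. Throughout, $G$ is connected and has $n\ge2$ vertices and $m$ edges.

\begin{theorem}\label{thm:cover}
Every strongly hyperbolic unit disk graph $G$ has a $(1,1,k)$-tree-cover with $k\le 2\log_{3/2}n$. It can be computed from the graph alone in time $\Oh(n^2m)$. If $G$ has a representation with radius $R$, then it also has a $(1,2,\Oh(1+R))$-tree-cover.
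\end{theorem}

The second cover serves to improve on~\cite{BFKS} also when $R$ is much smaller than $\log n$.

\paragraph{Related Concepts.}
Tree-covers with purely additive error are closely related to the \emph{collective additive tree spanners} of Dragan, Yan, and Lomonosov~\cite{DYL}, who construct them by recursing on balanced separators. We use the same recursion. The closest instance is due to Dragan, Corneil, K\"ohler, and Xiang~\cite{DCKX}, who obtain $\Oh(\log n)$ trees with additive error $2$ for circle graphs. An error of $2$ is the natural outcome when a separator is dominated by few vertices, as with the recent star-based separators~\cite{FKLL}. Reducing it to $1$ can be expensive: chordal graphs need only $\Oh(\log n)$ trees for error $2$, but may need $\Omega(\sqrt n)$ for error $1$~\cite{DYL}.

For hyperbolic unit disk graphs with $R\ge1$, Bl\"asius, von der Heydt, Kisfaludi-Bak, Wilhelm, and van Wordragen~\cite{BHKWW} found balanced separators that consist of $\Oh(\log n)$ cliques. Combined with the above recursion, these give a $(1,2,\Oh(\log^2n))$-tree-cover. Bl\"asius, Dohse, Haun, and Merker~\cite{BDHM} showed that the number of cliques is optimal up to a factor of $\Oh(\log\log n)$, even in the strongly hyperbolic case. We therefore separate along edges instead of vertices.

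\paragraph{Contribution.}
Our structural result is that a strongly hyperbolic unit disk graph has a balanced cut for which two vertices suffice to bypass every cut edge with one additional hop (Section~\ref{sec:geometry}). From this we derive Theorem~\ref{thm:cover} and the following routing scheme (Section~\ref{sec:routing}). As in~\cite{BFKS}, a vertex refers to its neighbors by numbers called \emph{ports}.

\begin{theorem}\label{thm:routing}
Every strongly hyperbolic unit disk graph has a port numbering and labels of $\Oh(\log^2n)$ bits such that, from the labels of two vertices $s\ne t$, one can compute in time $\Oh(\log n)$
\begin{itemize}
\item an integer $\delta(s,t)$ with $d_G(s,t)\le\delta(s,t)\le d_G(s,t)+1$, and
\item the port at $s$ of a neighbor $v$ with $\delta(v,t)<\delta(s,t)$, where $\delta(t,t)=0$.
\end{itemize}
Thus, greedy routing with respect to $\delta$ always succeeds and takes at most one extra hop. If the ports are prescribed numbers in $\{1,\dots,n\}$, the same holds with $\Oh(\log^3n)$ bits.
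\end{theorem}

One would like to save the last hop as well. We show that this is impossible with small labels, and that the number of trees and the size of the distance labels are asymptotically optimal (Section~\ref{sec:lower}).

\begin{theorem}\label{thm:lower}
The following hold on the class of strongly hyperbolic unit disk graphs.
\begin{enumerate}
\item[(i)] Routing along shortest paths requires a table or an address of $\Omega(n^{1/4})$ bits, even if the scheme chooses the ports. Exact distance labels also require $\Omega(n^{1/4})$ bits.
\item[(ii)] For every integer $\ell\ge0$ and infinitely many $n$, there is a graph on $n$ vertices for which every $(1,\ell,k)$-tree-cover has $k\ge\log_2(n/(3\ell+4))$.
\item[(iii)] For every constant $\ell$, labels that determine an estimate between $d_G$ and $d_G+\ell$ require $\Omega(\log^2n)$ bits.
\end{enumerate}
\end{theorem}

The obstacle in (i) disappears when vertices of high degree may store more.

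\begin{theorem}\label{thm:exact}
In every strongly hyperbolic unit disk graph, and for any port numbering, one can route along shortest paths using addresses of $\lceil\log_2n\rceil$ bits, a table of $\Oh(\deg(s)\log n)$ bits at each vertex $s$, and $\Oh(\log n)$ time per decision.
\end{theorem}

We leave two questions open. Theorem~\ref{thm:lower}(iii) does not apply to schemes that route without estimating distances, and these might achieve constant additive error with $o(\log^2n)$ bits. We also do not know whether constant overlap is possible for every fixed multiplicative stretch $c>1$.

\section{Separating Strongly Hyperbolic Unit Disk Graphs}\label{sec:geometry}

We identify vertices with their positions, which lie in the disk $D_R$ of radius $R$ around a point $O$, and we draw edges as geodesic segments. We work in the hyperboloid model, where
\[
 \Hy=\{p\in\mathbb R^3:\langle p,p\rangle=1,\ p_0>0\},\qquad
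 \langle p,q\rangle=p_0q_0-p_1q_1-p_2q_2=\cosh\dH(p,q).
\]
Lines are the intersections of $\Hy$ with planes through $0$, and the segment $pq$ consists of the points of $\Hy$ that are non-negative linear combinations of $p$ and $q$. Disks are convex.

Induced subgraphs of strongly hyperbolic unit disk graphs are again in the class. The next lemma lets us avoid degenerate positions, and we assume its conclusion whenever we use a representation with at least three vertices.

\begin{lemma}\label{lem:generic}
For $n\ge3$, the representation can be chosen such that the points of $V\cup\{O\}$ are distinct, no three of them are on a line, no four vertices are on an affine plane of $\mathbb R^3$, and $O$ is in the interior of the hyperbolic convex hull of $V$.
\end{lemma}
\begin{proof}
Increasing $R$ slightly preserves the graph and makes all defining inequalities strict. A small generic perturbation of the vertices then gives the conditions that do not involve $O$. Let $U$ be the set of points at distance less than $R$ from all vertices. It is open and contains $O$. Projecting $O$ to the nearest point of the convex hull does not increase its distance to any vertex, so $U$ meets the hull, and hence its interior. We replace $O$ by a generic point of $U$ in this interior.
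\end{proof}

\subsection{Guarding Edges}

We say that a vertex $h$ \emph{guards} an edge $xy$ if both $x$ and $y$ are in the closed neighborhood $N[h]$. A path that uses $xy$ can then be diverted through $h$ at the cost of at most one hop. The \emph{tail} of $h$ is the segment that continues $Oh$ from $h$ to the boundary of $D_R$. Part (a) below is where we use that the radius of the ground space equals the threshold. Part (b) is a standard fact about unit disk graphs.

\begin{lemma}\label{lem:guard}
(a) An edge that meets the tail of $h$ is guarded by $h$.
(b) If two edges meet, then an endpoint of one of them guards the other.
\end{lemma}
\begin{proof}
For (a), let the edge $xy$ meet the tail in $p$. The disk of radius $R$ around $x$ contains $x$, $y$, and $O$. By convexity it contains $p$ and the segment $Op$, and thus $h$. The same holds for $y$.

For (b), let $p$ be a common point, let $h$ be the one among the endpoints that is closest to $p$, and let $xy$ be the other edge. Then $\dH(h,x)\le\dH(y,p)+\dH(p,x)\le R$, and likewise for $y$.
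\end{proof}

\subsection{Delaunay Segments}

We recall the convex hull construction of the hyperbolic Delaunay triangulation (see, e.g.,~\cite{DeBlois}). Consider the Euclidean convex hull of $V$ in $\mathbb R^3$ and its triangular faces that are visible from $0$. Their central projections to $\Hy$ triangulate the hyperbolic convex hull of $V$. Every vertex $v$ is a corner of this triangulation, since the linear form $\langle v,\cdot\rangle$ equals $1$ at $v$ and exceeds $1$ at all other vertices. Visibility means that each triangle $\Delta$ has a linear form $f_\Delta$ with
\begin{equation}\label{eq:delaunay}
 f_\Delta=1\text{ at the corners of }\Delta,\qquad f_\Delta>1\text{ at all other vertices.}
\end{equation}
We call the sides of the triangles \emph{Delaunay segments}. They may be longer than $R$ and so need not be edges of $G$.

\begin{lemma}\label{lem:delaunay}
An edge $xy$ that meets a Delaunay segment $ab$ is guarded by $a$ or by $b$.
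\end{lemma}
\begin{proof}
Scaling a common point, we find $\alpha,\beta,\xi,\eta\ge0$ with $\alpha+\beta=1$ and $\alpha a+\beta b=\xi x+\eta y$. Applying $f_\Delta$ for a triangle with side $ab$ gives $\xi+\eta\le1$. The linear form $g=\langle\cdot,x+y\rangle$ satisfies $g(x)=g(y)=1+\cosh\dH(x,y)\le1+\cosh R$. Hence $\alpha g(a)+\beta g(b)\le1+\cosh R$, and some $h\in\{a,b\}$ has
\[
 \cosh\dH(h,x)+\cosh\dH(h,y)=g(h)\le1+\cosh R.
\]
Both summands are at least $1$, so both are at most $\cosh R$.
\end{proof}

\subsection{Balanced Cuts}

A Delaunay segment and the tails of its endpoints form a curve that cuts $D_R$ in two, and every edge crossing this curve is guarded by one of the two endpoints. It remains to balance the two sides. To this end we move away from $O$ in the triangulation, using the potential from Edelsbrunner's acyclicity theorem~\cite{Edelsbrunner}.

\begin{lemma}\label{lem:cut}
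Let $G$ be a strongly hyperbolic unit disk graph with non-negative vertex weights of total $M>0$. There are two distinct vertices $a,b$ and a partition of $V\setminus\{a,b\}$ into possibly empty sets $A$ and $B$ of weight at most $2M/3$ each, such that every edge between $A$ and $B$ is guarded by $a$ or by $b$.
\end{lemma}
\begin{proof}
The case $n=2$ is trivial, so let $n\ge3$. The \emph{shadow} of a Delaunay segment $e$ is the set of points $p\in D_R$ for which $Op$ meets $e$. Its boundary within $D_R$ consists of $e$ and the tails of the endpoints of $e$. We call $e$ \emph{heavy} if the vertices in its shadow, which include its endpoints, have total weight at least $M/3$. The shadows of the three sides of the triangle containing $O$ cover $V$, so a heavy segment exists.

Since $O$ is in the interior of the hull, each Delaunay segment $e$ has an incident triangle $\Delta(e)$ on the same side of its line as $O$. Choose a heavy segment $e=ab$ that maximizes $f_{\Delta(e)}(O)$. Let $A$ consist of the vertices other than $a,b$ in its shadow, and let $B$ consist of the vertices outside of it. Then $B$ has weight at most $2M/3$. An edge between $A$ and $B$ meets the boundary of the shadow, so it is guarded by $a$ or $b$ by Lemmas~\ref{lem:guard}(a) and~\ref{lem:delaunay}.

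Suppose that $A$ has weight more than $2M/3$. The vertices of $A$ and the point $O$ lie on opposite sides of the line through $e$, so $e$ has a second incident triangle $\Delta'$. For $v\in A$, the segment $Ov$ enters the interior of $\Delta'$ through $e$. As $v$ is not in this interior, the segment meets the boundary of $\Delta'$ again, in a side $e'\ne e$. It approaches $e'$ from within $\Delta'$, which implies $\Delta(e')=\Delta'$. Thus $A$ is covered by the shadows of at most two segments $e'$ with $\Delta(e')=\Delta'$, and one of them is heavy.

The linear form $f_{\Delta'}-f_{\Delta(e)}$ vanishes at $a$ and $b$. By~\eqref{eq:delaunay}, it is positive at the third corner of $\Delta(e)$. It is therefore positive on that whole side of the line through $e$, and in particular at $O$. This contradicts the choice of $e$.
\end{proof}

\section{Routing}\label{sec:routing}

A routing scheme gives each vertex an \emph{address} and a \emph{table}. From the table of the current vertex and the address of the target, it determines the port through which a message leaves. In Theorem~\ref{thm:routing}, a single label serves as both. Running times refer to a word RAM with words of $\Theta(\log n)$ bits.

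\subsection{Earlier Approaches}

Trees admit shortest-path routing with $\Oh(\log n)$ bits per vertex if the scheme chooses the ports, and with $\Oh(\log^2n)$ bits otherwise~\cite{FG,TZ}. The latter bound is used in~\cite{BFKS} to turn a tree-cover into a greedy routing scheme with $\Oh(k(\log^2n+\log k))$ bits per vertex. On Euclidean unit disk graphs, Yan, Xiang, and Dragan~\cite{YXD} combine a separator theorem with $\Oh(\log n)$ trees to obtain routes of length at most $3d_G+12$. A different approach is \emph{interval routing}~\cite{SK}, where a table maps intervals of addresses to ports. We use trees for Theorem~\ref{thm:routing} and intervals for Theorem~\ref{thm:exact}.

\subsection{Greedy Routing with Rooted Trees}

A vertex has only one port numbering, which has to suit all trees containing it. The following lemma adapts the tree routing of~\cite{FG,TZ} to this situation. It holds for arbitrary graphs.

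\begin{lemma}\label{lem:labels}
Let $\mathcal C$ be a collection of rooted subtrees of $G$ such that each vertex is in at most $k=\Oh(\log n)$ of them, and any two distinct vertices $s,t$ are in a common tree $T$ with $\dep_T(s)+\dep_T(t)\le d_G(s,t)+1$. Then the conclusions of Theorem~\ref{thm:routing} hold for $G$.
\end{lemma}
\begin{proof}
For $s,t\in T$, let $\delta_T(s,t)=|\dep_T(s)-\dep_T(t)|$ if one of the two is an ancestor of the other or $s=t$, and let $\delta_T(s,t)=\dep_T(s)+\dep_T(t)$ otherwise. Let $\delta(s,t)$ be the minimum over all trees containing both. Since $d_T(s,t)\le\delta_T(s,t)\le\dep_T(s)+\dep_T(t)$, we have $d_G\le\delta\le d_G+1$. To route from $s$, take a tree $T$ attaining the minimum. If $s$ is an ancestor of $t$, move to the child of $s$ towards $t$, and otherwise move to the parent of $s$. In each case $\delta_T(\cdot,t)$ decreases by at least one, and hence so does $\delta(\cdot,t)$.

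We next choose the ports. In each tree, rank the children of a vertex by non-increasing subtree size, starting with rank $1$. At a vertex $s$, number first the neighbors that are children of rank $1$ in some tree, then the remaining ones that are children of rank $2$ in some tree, and so on. All other neighbors come last. A child of rank $i$ in any tree then has a port of at most $ki$.

Let $q=\lceil\sqrt{\log_2n}\rceil$, and let $\gamma(x)$ be a prefix-free binary encoding of $x$ with $\Oh(\log(x+1))$ bits, such as the Elias gamma code. In a tree $T$, the root gets the empty word. A child $v$ of $s$ with rank $i$ and port $p$ gets the word
\[
 W(v)=\begin{cases}
 W(s)&\text{if }i=1,\\
 W(s)\,0\,\gamma(i)&\text{if }2\le i\le q,\\
 W(s)\,1\,\gamma(p)&\text{if }i>q.
 \end{cases}
\]
In the last case $p\le ki=\Oh(i^3)$, so a step of rank $i\ge2$ always adds $\Oh(\log i)$ bits. Such a step divides the subtree size by at least $i$. The product of the ranks along a path from the root is therefore at most $n$, and $W(v)$ has $\Oh(\log n)$ bits.

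For each tree containing it, a vertex $s$ stores a record with
\begin{itemize}
\item an identifier of the tree, the depth of $s$, and the word $W(s)$ with its length,
\item the preorder intervals of the subtrees of $s$ and of its child of rank $1$, and
\item the ports of its parent and of its children of rank at most $q$.
\end{itemize}
The ports of these children are at most $kq$ and take $\Oh(q\log(kq))=\Oh(\log n)$ bits together. So a record has $\Oh(\log n)$ bits, and the label, which lists the records sorted by identifier, has $\Oh(\log^2n)$ bits.

Merging two labels yields $\delta(s,t)$ and a minimizing tree in time $\Oh(k)$, as the intervals decide ancestry. If the next vertex is the parent or the child of rank $1$, then $s$ recognizes this from the intervals and knows the port. Otherwise $W(s)$ is a proper prefix of $W(t)$, and the block of $W(t)$ that follows it gives either the port or a rank whose port $s$ has stored. Reading this block takes time $\Oh(\log n)$.

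If the ports are prescribed, we set $q=1$ instead. A word then consists of at most $\log_2n$ blocks of $\Oh(\log n)$ bits, and a label has $\Oh(\log^3n)$ bits.
\end{proof}

\subsection{Tree-Covers of Strongly Hyperbolic Unit Disk Graphs}

We now apply Lemma~\ref{lem:cut} recursively. Its conclusion does not mention the geometry, so suitable vertices can be found by trying all pairs.

For a graph $H$ and vertices $a,b$, let $H_{a,b}$ be obtained from $H$ by deleting $a$, $b$, and all edges that they guard. We decompose $G$ into \emph{pieces}, starting with $G$ as the only piece of level $0$. In a piece $H$, we choose distinct $a,b$ that minimize the size of the largest component of $H_{a,b}$, and we output breadth-first search trees of $H$ rooted at $a$ and at $b$. Each component of $H_{a,b}$ with at least two vertices induces a subgraph of $G$, which becomes a piece of the next level.

\begin{proof}[Proof of Theorems~\ref{thm:cover} and~\ref{thm:routing}]
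Every piece $H$ is a connected strongly hyperbolic unit disk graph. By Lemma~\ref{lem:cut} with unit weights, each component of $H_{a,b}$ has at most $2|V(H)|/3$ vertices. A piece of level $i$ thus has between $2$ and $(2/3)^in$ vertices, and there are at most $1+\log_{3/2}(n/2)\le\log_{3/2}n$ levels. The pieces of one level are disjoint, so each vertex is in at most $2\log_{3/2}n$ trees. Trying all pairs takes time $\Oh((4/9)^in^2m)$ on level $i$, and $\Oh(n^2m)$ overall.

Let $P$ be a shortest path in $G$ between distinct vertices $s$ and $t$, and let $H$ be the piece of highest level that contains $P$. Then $P$ is not a path in $H_{a,b}$. Hence, for some $h\in\{a,b\}$, it contains $h$ or an edge guarded by $h$. In both cases
\[
 d_H(s,h)+d_H(h,t)\le d_G(s,t)+1 .
\]
The left-hand side is the sum of the depths of $s$ and $t$ in the tree rooted at $h$. This proves that we have a $(1,1,k)$-tree-cover, and Lemma~\ref{lem:labels} yields Theorem~\ref{thm:routing}.

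For the second cover in Theorem~\ref{thm:cover}, we use that $V$ can be partitioned into $\theta=\Oh(e^{R/2})$ cliques~\cite[Section~2.3]{BFKS}, and we modify the recursion. In a piece $H$, pick one representative in $H$ from each of the cliques that meet $H$. Give weight $1$ to the representatives and $0$ to all other vertices, and take $a,b,A,B$ from Lemma~\ref{lem:cut}. Output the two trees as before, but recurse on the components of $H-(N_H[a]\cup N_H[b])$ with at least two vertices.

Both endpoints of every edge between $A$ and $B$ have been deleted, so each component lies in $A$ or in $B$. If $x\in A$ has not been deleted, then it has no neighbor in $B\cup\{a,b\}$, and so the representative of its clique is in $A$. The same holds for $B$. The number of cliques meeting a piece therefore shrinks by a factor of at least $3/2$ per level, which leaves at most $1+\log_{3/2}\theta=\Oh(1+R)$ levels. In the last piece containing it, a shortest path visits $N_H[h]$ for some $h\in\{a,b\}$, and the detour through $h$ costs at most two hops.
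\end{proof}

Vertex-disjoint subtrees of a connected graph extend to a spanning tree. The first cover can thus also be arranged as $2\log_{3/2}n$ spanning trees, two for each level.

\subsection{Routing Along Shortest Paths}

For Theorem~\ref{thm:exact}, we may assume $n\ge3$. We sort the vertices as $t_1,\dots,t_n$ by their angles around $O$, and use $i$ as the address of $t_i$. The key fact is that two vertices cannot alternate often in being closer to $t_i$. Its proof resembles the crossing arguments that bound the VC-dimension of balls in Euclidean unit disk graphs~\cite{CGL,DKP}.

\begin{lemma}\label{lem:alternation}
For vertices $y,y'$, let $X=\{t:d_G(y,t)<d_G(y',t)\}$ and $X'=\{t:d_G(y',t)<d_G(y,t)\}$. There are no indices $i_1<i_2<i_3<i_4$ with $t_{i_1},t_{i_3}\in X$ and $t_{i_2},t_{i_4}\in X'$.
\end{lemma}
\begin{proof}
Suppose there are. Let $\Gamma$ be the union of the tails of $t_{i_1},t_{i_3}$ and of the drawings of shortest paths from $y$ to these two vertices. By the triangle inequality, all vertices of these paths are in $X$. Define $\Gamma'$ in the same way for $y'$ and $t_{i_2},t_{i_4}$. The sets $\Gamma$ and $\Gamma'$ contain curves in $D_R$ whose endpoints alternate on the boundary, so they intersect.

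Distinct tails are disjoint, so Lemma~\ref{lem:guard} applies. Up to exchanging the roles of $y$ and $y'$, it gives a vertex $h\in X$ that guards an edge $pq$ of $\Gamma'$, where $q\in X'$ and $d_G(y',q)=d_G(y',p)+1$. But then
\[
 d_G(y,q)\le d_G(y,h)+1\le d_G(y',h)\le d_G(y',p)+1=d_G(y',q),
\]
which contradicts $q\in X'$.
\end{proof}

It remains to break ties without creating new alternations. The rule below is a discrete version of the representation of $ABAB$-free hypergraphs by curves that cross at most twice~\cite{AKP}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix a vertex $s$. For each $i$, let $y_i$ be the neighbor $y$ of $s$ for which
\[
 \bigl(d_G(y,t_i),\,d_G(y,t_{i-1}),\dots,d_G(y,t_1),\,d_G(y,t_{i+1}),\dots,d_G(y,t_n)\bigr)
\]
is lexicographically smallest. It is unique, since the entry $0$ identifies $y$. For $t_i\ne s$, the first entry ensures that $y_i$ lies on a shortest path from $s$ to $t_i$.

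For neighbors $y\ne y'$, let $I=\{j:d_G(y,t_j)\ne d_G(y',t_j)\}$. Their comparison at $i$ is decided by the largest $j\in I$ with $j\le i$, or by $\min I$ if there is none. This deciding index is non-decreasing in $i$. If $y_1,\dots,y_n$ had a subsequence $y,y',y,y'$, the four deciding indices would thus contradict Lemma~\ref{lem:alternation}.

A sequence over $r$ symbols without such an alternation has at most $2r-1$ maximal runs, by the bound for Davenport--Schinzel sequences of order two~\cite{SA}. So $s$ stores the first address and the port of at most $2\deg(s)-1$ runs, and decides by binary search.
\end{proof}

We conclude with hyperbolic random graphs, applying our results to each component. In the usual regime, with $R=2\ln n+\Oh(1)$ and a power-law exponent above $2$, they have $\Oh(n)$ edges asymptotically almost surely~\cite{GPP}.

\begin{corollary}
Every hyperbolic random graph admits greedy routing with at most one extra hop, $\Oh(\log^2n)$ bits per vertex, and $\Oh(\log n)$ time per decision. In the usual regime, it asymptotically almost surely also admits shortest-path routing with $\Oh(\log n)$ bits per vertex on average.
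\end{corollary}

\section{Lower Bounds}\label{sec:lower}

To construct hard instances, we use the correspondence between hyperbolic and inhomogeneous geometric graphs~\cite{BKL}. A \emph{product model} of a graph assigns to each vertex $v$ a position $x_v\in\mathbb R$ and a weight $w_v>0$ such that $|x_u-x_v|<w_uw_v$ for adjacent vertices and $|x_u-x_v|>w_uw_v$ for distinct non-adjacent vertices.

\begin{lemma}\label{lem:product}
A graph with a product model is a strongly hyperbolic unit disk graph.
\end{lemma}
\begin{proof}
Multiplying the weights by a constant and the positions by its square, we may assume $w_v\ge1$ for all $v$. For large $R$, place $v$ in $D_R$ at radius $r_v=R-2\ln w_v$ and angle $2e^{-R/2}x_v$. By the hyperbolic law of cosines,
\[
 \cosh\dH(u,v)=\cosh(r_u-r_v)+2\sinh(r_u)\sinh(r_v)\sin^2\bigl(e^{-R/2}(x_u-x_v)\bigr).
\]
As $R\to\infty$, the ratio $\cosh\dH(u,v)/\cosh R$ tends to $(x_u-x_v)^2/(w_uw_v)^2$. So every sufficiently large $R$ gives the right adjacencies.
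\end{proof}

\subsection{The Last Hop}

We start from the grid configuration with many point-line incidences~\cite{Elekes} and bend it slightly, so that each incidence can carry one bit. We then count as in~\cite{GPPR}. Write $[g]=\{1,\dots,g\}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $g$ be the largest integer with $g^4+3g^3\le n$. Consider the $2g^3$ points $(\xi,\eta)\in[g]\times[2g^2]$ and the $g^3$ lines $\lambda=(\sigma,\tau)\in[g]\times[g^2]$. The line $\lambda$ contains the point $(\xi,\sigma\xi+\tau)$ for each $\xi\in[g]$. For each line, choose a non-empty family $\Pi_\lambda$ of disjoint non-empty intervals of $[g]$.

Let $M=4g^2$, and let $\varepsilon>0$ be sufficiently small in terms of $g$. We create a \emph{target} for each point, a \emph{source} for each line $\lambda$, and a \emph{relay} for each interval $J=\{i,\dots,j\}\in\Pi_\lambda$. With $\sigma'=\sigma+\varepsilon(i+j)$ and $\tau'=\tau+\varepsilon(1/2-ij)$, their positions and weights are as follows.
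\begin{center}
\begin{tabular}{lll}
\toprule
vertex & position & weight\\
\midrule
target $t_{\xi,\eta}$ & $M^2+M\xi+\eta+\varepsilon\xi^2$ & $M+\xi$\\
source $s_\lambda$ & $\tau-M\sigma$ & $1/(10M)$\\
relay $u_{\lambda,J}$ & $\tau'-M\sigma'$ & $M+\sigma'$\\
\bottomrule
\end{tabular}
\end{center}

The targets form a clique, since their weights exceed $M$ and their positions differ by less than $M^2$. The same holds for the relays. The sources are at distinct negative integers, and each relay is within $\Oh_g(\varepsilon)$ of the source of its line. The weight of a source times that of a relay or target lies between $1/10$ and $1/5$. Hence the neighbors of $s_\lambda$ are exactly the relays of $\lambda$.

For a relay $u=u_{\lambda,J}$ and a target $t=t_{\xi,\eta}$, we have $x_u<0<x_t$ and
\[
 x_t-x_u-w_uw_t=(\eta-\sigma\xi-\tau)+\varepsilon\bigl((\xi-i)(\xi-j)-\tfrac12\bigr).
\]
This is never zero, so we have a product model. If the point lies on $\lambda$, the expression is negative exactly for $\xi\in J$. In particular, the graph is connected. It has at most $g^4+3g^3$ vertices, and we add copies of a target to reach exactly $n$.

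Thus $s_\lambda$ and $t_{\xi,\sigma\xi+\tau}$ have distance $2$ if and only if some $J\in\Pi_\lambda$ contains $\xi$, and in this case the only shortest path passes through $u_{\lambda,J}$. Now let each $\Pi_\lambda$ be a partition of $[g]$ into intervals, for which there are $2^{g-1}$ choices. A shortest-path routing scheme sends messages from $s_\lambda$ to two targets on $\lambda$ through the same port if and only if their first coordinates are in the same interval. However the ports are numbered, the tables of the $g^3$ sources and the addresses of the $2g^3$ targets therefore determine all partitions. If each of these strings has at most $\beta$ bits, then
\[
 2^{(\beta+1)3g^3}\ge2^{(g-1)g^3},
\]
so $\beta\ge(g-4)/3=\Omega(n^{1/4})$.

For distance labels, let each $\Pi_\lambda$ be a non-empty family of singletons. The labels of the sources and targets determine these families, and there are $2^g-1\ge2^{g-1}$ choices per line. The same count applies.
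\end{proof}

\subsection{Number of Trees and Label Size}

The remaining bounds hold for graphs that are assembled from cycles and bridges. Call a rooted graph \emph{attachable} if it has a product model in which the root is heavier than every other vertex.

\begin{lemma}\label{lem:attach}
Single vertices and cycles are attachable. If $F$ and $H$ are attachable, then so is the graph obtained from their disjoint union by joining any vertex $p$ of $F$ to the root $\rho$ of $H$, keeping the root of $F$.
\end{lemma}
\begin{proof}
For a cycle of length $z+2$ with $z\ge1$, put vertices of weight $6/5$ at $1,\dots,z$. They form a path. Add a vertex of weight $5z$ at $3/2-6z$ and the root, of weight $10z$, at $13z-1/2$. On the path, the former is adjacent only to the vertex at $1$ and the latter only to the vertex at $z$. They are adjacent to each other, since $19z-2<50z^2$.

For the second claim, perturb the positions in $F$ to make them distinct. Choose $w^*\in(0,w_\rho)$ larger than all other weights in $H$. Move each $v\in V(H)$ to $x_p+\varepsilon w_pw^*+\varepsilon^2x_v$ and give it weight $\varepsilon w_v$. This preserves the adjacencies within $H$. The distance from $p$ to $v$ is $\varepsilon w_pw^*+\Oh(\varepsilon^2)$, while their weight product is $\varepsilon w_pw_v$. So, for small $\varepsilon$, they are adjacent exactly if $v=\rho$. The other vertices of $F$ keep a distance from $H$ that is bounded away from zero, while the weight products tend to zero. The root of $F$ remains the heaviest vertex.
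\end{proof}

Corneil, Dragan, K\"ohler, and Xiang~\cite{CDKX} use a recursive construction to show that no constant number of trees gives constant additive error on outerplanar graphs. We use a similar construction and gain one tree per level.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
Let $G_0$ be a single vertex. To build $G_j$, take a cycle of length $3(\ell+1)$ with three equally spaced vertices $\rho,p,q$, where $\rho$ is the root. Join $p$ and $q$ by one edge each to the roots of two copies of $G_{j-1}$. By Lemmas~\ref{lem:product} and~\ref{lem:attach}, $G_j$ is a strongly hyperbolic unit disk graph. It has $n\le2^j(3\ell+4)$ vertices.

We call the copies of $G_0$ \emph{leaves}. Between two leaves there is a unique shortest path, and every other path has at least $\ell+1$ more edges. Hence a $(1,\ell,k)$-tree-cover has, for each pair of leaves, a tree that contains their shortest path.

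We claim that every copy of $G_i$ in $G_j$ has a leaf $u$ and $i$ trees of the cover that contain $u$, but do not contain the whole shortest path from $u$ to the root of the copy. This is trivial for $i=0$. For $i>0$, take such leaves $u$ and $v$ in the copies of $G_{i-1}$ attached to $p$ and $q$, with $i-1$ trees each. Let $T$ be a tree of the cover that contains the shortest path between $u$ and $v$. This path runs through the roots of both copies, so $T$ is not among the trees chosen for $u$ or for $v$. Since $T$ contains the short arc between $p$ and $q$ and is acyclic, it misses an edge of one of the other two arcs, say the one between $p$ and $\rho$. Adding $T$ to the trees of $u$ proves the claim. For $i=j$ we obtain $k\ge j\ge\log_2(n/(3\ell+4))$, which is (ii).

For (iii), Lemmas~\ref{lem:product} and~\ref{lem:attach} show that all trees are strongly hyperbolic unit disk graphs. Exact distance labels for unweighted trees on $n$ vertices require $\Omega(\log^2n)$ bits~\cite{GPPR}. If we replace each edge of a tree by a path of length $\ell+1$, then an estimate with additive error at most $\ell$ determines the original distance exactly. The number of vertices grows only by a constant factor, so the bound carries over.
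\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKP} E. Ackerman, B. Keszegh, and D. P\'alv\"olgyi. Coloring hypergraphs defined by stabbed pseudo-disks and $ABAB$-free hypergraphs. arXiv:1902.08468, 2019.
\bibitem{BDHM} T. Bl\"asius, E. Dohse, D. Haun, and L. Merker. Product structure and treewidth of hyperbolic uniform disk graphs. In \emph{SoCG}, 2026. arXiv:2603.18997.
\bibitem{BFKS} T. Bl\"asius, T. Friedrich, M. Katzmann, and D. Stephan. Strongly hyperbolic unit disk graphs. In \emph{STACS}, 2023. arXiv:2107.05518.
\bibitem{BHKWW} T. Bl\"asius, J.-P. von der Heydt, S. Kisfaludi-Bak, M. Wilhelm, and G. van Wordragen. Structure and independence in hyperbolic uniform disk graphs. In \emph{SoCG}, 2025. arXiv:2407.09362.
\bibitem{BKL} K. Bringmann, R. Keusch, and J. Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760, 2019.
\bibitem{CGL} H.-C. Chang, J. Gao, and H. Le. Computing diameter$+2$ in truly-subquadratic time for unit-disk graphs. In \emph{SoCG}, 2024.
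\bibitem{CDKX} D. G. Corneil, F. F. Dragan, E. K\"ohler, and Y. Xiang. Lower bounds on collective additive spanners. arXiv:2504.18508, 2025.
\bibitem{DeBlois} J. DeBlois. The Delaunay tessellation in hyperbolic space. \emph{Math. Proc. Cambridge Philos. Soc.} 164, 2018.
\bibitem{DCKX} F. F. Dragan, D. G. Corneil, E. K\"ohler, and Y. Xiang. Collective additive tree spanners for circle graphs and polygonal graphs. \emph{Discrete Appl. Math.} 160(12), 2012.
\bibitem{DYL} F. F. Dragan, C. Yan, and I. Lomonosov. Collective tree spanners of graphs. \emph{SIAM J. Discrete Math.} 20(1), 2006.
\bibitem{DKP} L. Duraj, F. Konieczny, and K. Pot\c{e}pa. Better diameter algorithms for bounded VC-dimension graphs and geometric intersection graphs. In \emph{ESA}, 2024.
\bibitem{Edelsbrunner} H. Edelsbrunner. An acyclicity theorem for cell complexes in $d$ dimensions. \emph{Combinatorica} 10, 1990.
\bibitem{Elekes} G. Elekes. Sums versus products in number theory, algebra and Erd\H{o}s geometry. In \emph{Paul Erd\H{o}s and His Mathematics II}, 2002.
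\bibitem{FKLL} A. Filtser, N. Karol, H. Le, and F. Lehner. Induced-minor-free graphs admit a star-based separator of size $\tilde O(\sqrt n)$. arXiv:2611.11513, 2026.
\bibitem{FG} P. Fraigniaud and C. Gavoille. Routing in trees. In \emph{ICALP}, 2001.
\bibitem{GPPR} C. Gavoille, D. Peleg, S. P\'erennes, and R. Raz. Distance labeling in graphs. \emph{J. Algorithms} 53, 2004.
\bibitem{GPP} L. Gugelmann, K. Panagiotou, and U. Peter. Random hyperbolic graphs: Degree sequence and clustering. In \emph{ICALP}, 2012.
\bibitem{KPKVB} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, and M. Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82, 2010.
\bibitem{SK} N. Santoro and R. Khatib. Labelling and implicit routing in networks. \emph{Comput. J.} 28, 1985.
\bibitem{SA} M. Sharir and P. K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.
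\bibitem{TZ} M. Thorup and U. Zwick. Compact routing schemes. In \emph{SPAA}, 2001.
\bibitem{YXD} C. Yan, Y. Xiang, and F. F. Dragan. Compact and low delay routing labeling scheme for unit disk graphs. \emph{Comput. Geom.} 45, 2012.
\end{thebibliography}

\end{document}
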